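\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\d{{\rm d}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\mc{\mathcal}
\def\es{\emptyset}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\bz{\mathbf{z}}
\def\bt{\mathbf{t}}

\begin{document}

\title{Uniqueness of the infinite cluster on stationary determinantal point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study continuum percolation on a stationary determinantal point process in $\R^d$, where two points are joined if their distance is at most $r$. We prove that there is almost surely at most one infinite cluster. The result holds for every translation-invariant Hermitian kernel, with no condition on its spectrum or its decay, and for every stationary process with a real-analytic Hermitian kernel. It extends a theorem of Ghosh, Krishnapur and Peres on the planar Ginibre ensemble. Determinantal processes need not be insertion tolerant. We show that insertion becomes possible once a positive density of small isolated clusters is masked, and that this suffices for the Burton-Keane argument. As an application, we obtain uniqueness for all radii simultaneously, and continuity of the percolation function away from the critical radius.
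\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

Bernoulli percolation on $\Z^d$ has at most one infinite cluster. This theorem of Aizenman, Kesten and Newman~\cite{AKN} was extended by Burton and Keane~\cite{BK} to stationary lattice models with finite energy, and by Meester and Roy~\cite{MR} to the Poisson Boolean model. For point patterns with repulsion, the standard models are the determinantal point processes~\cite{LMR,Sos}. B{\l}aszczyszyn and Yogeshwaran~\cite{BY} proved that continuum percolation on these processes has a non-trivial phase transition; see~\cite{GY} for an earlier result on the subcritical phase.

Uniqueness is more delicate, because finite energy can fail. In the Ginibre ensemble, for example, the points outside a disk determine how many points lie inside~\cite{GP}. Ghosh, Krishnapur and Peres~\cite{GKP} nevertheless proved uniqueness in the supercritical regime for this process, and also for the zeros of the planar Gaussian analytic function. Their proof rests on the precise description of the conditional laws of these two models in~\cite{GP}. To our knowledge, the question has remained open for general stationary determinantal processes, even for the free Fermi gas in dimensions two and three. The determinantal structure alone cannot settle it. Indeed, the uniform spanning forest is a stationary determinantal process on the edges of $\Z^d$~\cite{BP}, and it has infinitely many infinite components if $d\ge5$~\cite{Pem}. We show that no such example exists among the translation-invariant kernels on $\R^d$.

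Let us fix the setting. Throughout, $d\ge2$, the origin is denoted by $o$, and $B_s(x)$ is the closed ball with center $x$ and radius $s$. We write $|\Lambda|$ for the volume of a set $\Lambda$ and $\#\vp$ for the cardinality of a set $\vp$. A \emph{configuration} is a locally finite subset of $\R^d$, and $\mc N$ is the space of configurations with its usual $\sigma$-field. For $\vp\in\mc N$ and $r>0$, the \emph{Gilbert graph} $G_r(\vp)$ has vertex set $\vp$ and an edge between any two distinct points at distance at most $r$. Its connected components are called \emph{clusters}.

By a \emph{kernel} we mean a continuous, Hermitian, positive semidefinite function $K:\R^d\times\R^d\to\C$ whose integral operator on $L^2(\R^d)$ satisfies $0\le K\le I$. By the Macchi-Soshnikov theorem~\cite[Theorem 3]{Sos}, there is a random configuration $X$, unique in law, with correlation functions
$$
\rho_n(x_1,\ldots,x_n)=\det\big(K(x_i,x_j)\big)_{i,j\le n},\qquad n\ge1.
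$$
This is the \emph{determinantal process} with kernel $K$. We call $K$ \emph{stationary} if the law of $X$ is invariant under translations, or equivalently if every $\rho_n$ is. Our standing assumption is the following.
\begin{enumerate}
\item[{\bf (A)}] The kernel $K$ is stationary, with intensity $\rho=K(o,o)>0$. For every $\eps>0$ there is a stationary kernel $L$, real-analytic on $\R^d\times\R^d$, such that $K-L$ is positive semidefinite and $L(o,o)>\rho-\eps$.
\end{enumerate}
It holds for the following two classes.
\begin{enumerate}
\item \emph{All non-zero translation-invariant kernels.} These are the kernels
\begin{equation}
\label{specEq}
K(x,y)=\int_{\R^d}e^{2\pi i\,\xi\cdot(x-y)}f(\xi)\,\d\xi,
\end{equation}
where $f:\R^d\to[0,1]$ is an arbitrary measurable function with $0<\int f<\infty$. To obtain $L$, replace $f$ by $f\one_{B_s(o)}$ with $s$ large. The free Fermi gas is the case where $f$ is the indicator of a ball.
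\item \emph{All non-zero stationary real-analytic kernels.} Here we take $L=K$. Examples are the Ginibre kernel $\pi^{-1}\exp(x\bar y-|x|^2/2-|y|^2/2)$ on $\C$, its analogues on $\C^m$, and the kernels of the higher Landau levels.
\end{enumerate}

\subsection{Uniqueness of the infinite cluster}

Our first result is the Burton-Keane theorem for these processes.

\begin{theorem}
\label{uniqThm}
Let $X$ be a determinantal process on $\R^d$ whose kernel satisfies {\bf (A)}. Then, for every $r>0$, the graph $G_r(X)$ has almost surely at most one infinite cluster. In particular, this holds for every translation-invariant kernel.
\end{theorem}

The argument of Burton and Keane has two parts. The first is a surgery: if several infinite clusters visit a box, then one joins them by adding points, and one shows that the outcome has positive probability. The second is a count: boxes where a cluster splits into three infinite branches cannot have positive density. The count works for every stationary process of finite intensity, so that the whole difficulty is in the surgery.

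If a determinantal process is conditioned to have some additional points, then it may lose points elsewhere. These can be arbitrarily far away, and they may be needed by the clusters that we want to join. This is what happens in the uniform spanning forest, where an edge between two trees can be added only at the price of cutting one of them. For the Ginibre ensemble, the loss can be controlled because points may be moved freely within a bounded region~\cite{GKP,GP}. We know of no such statement for a general kernel~\eqref{specEq}. There, $K$ may be a projection, its decay may be arbitrarily slow, and the functions in its range need not be analytic. Other recent uniqueness theorems without finite energy~\cite{PS,Sev} use perturbations that only enlarge the configuration, which is again not available here.

Our approach is to provide the process with points whose loss does no harm. We mask certain small clusters that are surrounded by an empty moat. This leaves the infinite clusters unchanged, and the remaining configuration $T$ has intensity strictly less than $\rho$. By a dimension count, the Hilbert space of the analytic kernel $L$ then contains infinitely many linearly independent functions that vanish on $T$. These functions give a lower bound on the weight of additional points given $T$, and by analyticity the bound is positive almost everywhere. Thus, for events that depend only on $T$, points can be inserted as if the process were Poisson. We never need to identify a conditional law of $X$.

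An auxiliary model that is insensitive to the side effects of a surgery is also used by Coupier and Hirsch~\cite{CH}, in a Burton-Keane argument for geodesics on Poisson graphs. The dimension count is of the kind introduced by Landau~\cite{Lan}. Our lower bound is related to the monotonicity of conditional intensities in~\cite{GY}, and to the use of functions vanishing on a conditioned configuration in~\cite{BQS}.

\begin{remark}
Some stationary processes have kernels that are translation-invariant only up to phase factors and are not analytic, such as Weyl-Heisenberg ensembles with rough windows. We do not treat those that violate {\bf (A)}. We also make no claim about determinantal processes on lattices.
\end{remark}

\subsection{Simultaneous uniqueness and continuity of the percolation function}

Let $I_r(\vp)$ be the union of the infinite clusters of $G_r(\vp)$. The \emph{percolation function} and the \emph{critical radius} are
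$$
\theta(r)=\rho^{-1}\,\E\,\#\big(I_r(X)\cap[0,1)^d\big)\qquad\text{and}\qquad r_c=\inf\{r>0:\,\theta(r)>0\}.
$$
By~\cite[Corollary 1.3]{BY}, we have $0<r_c<\infty$. Theorem~\ref{uniqThm} applies to each fixed radius, including $r_c$, but it leaves room for random exceptional radii. Our second result excludes them.

\begin{theorem}
\label{simThm}
Under the assumptions of Theorem~\ref{uniqThm}, it holds almost surely that for all $r>0$ the graph $G_r(X)$ has at most one infinite cluster. Moreover, $\theta$ is continuous at every $r\ne r_c$ and right-continuous at $r_c$.
\end{theorem}

Simultaneous uniqueness is due to Alexander~\cite{Ale} for models with a suitable finite energy property. Our proof combines the surgery described above with a mass transport in the style of H\"aggstr\"om and Peres~\cite{HP}. Continuity follows from uniqueness by the argument of van den Berg and Keane~\cite{vdBK}.

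\vskip0.2cm
In Section~\ref{bkSec}, we define the masked configuration, state the insertion property as Proposition~\ref{insProp}, and deduce Theorem~\ref{uniqThm} from it. Proposition~\ref{insProp} is proved in Section~\ref{insSec}, and Theorem~\ref{simThm} in Section~\ref{simSec}.

\section{The Burton-Keane argument with a mask}
\label{bkSec}

From now on, $X$ is a determinantal process whose kernel $K$ satisfies {\bf (A)}. The tail $\sigma$-field $\bigcap_s\sigma(X\setminus B_s(o))$ of a determinantal process with a Hermitian kernel is trivial; see~\cite[Theorem 1.6]{BQS} or~\cite{Lyo}. Hence $X$ is mixing, and in particular it is ergodic under the translations of any lattice.

\subsection{The masked configuration}

Fix $R>0$. For $j\in\Z^d$, define the \emph{cell} $Q_j$, its \emph{core} $C_j$ and its \emph{moat} $M_j$ by
$$
Q_j=3Rj+[-3R/2,3R/2)^d,\qquad C_j=3Rj+(-R/2,R/2)^d,\qquad M_j=Q_j\setminus C_j.
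$$
The cells partition $\R^d$. We write $\Delta_k$ for the union of the cells $Q_j$ with $j\in\{-k,\ldots,k\}^d$. The cell $Q_j$ is \emph{sealed} in a configuration $\vp$ if $\vp\cap M_j=\es$. The \emph{masked configuration} is obtained by emptying the sealed cells:
$$
\tau(\vp)=\vp\setminus\bigcup_{j:\,\vp\cap M_j=\es}C_j.
$$
The map $\tau$ is measurable and commutes with the translations of $3R\Z^d$. It will be important that one can decide whether a cell is sealed without looking into any core.

\begin{lemma}
\label{maskLem}
For all $\vp\in\mc N$ and $r\le R$, the graphs $G_r(\vp)$ and $G_r(\tau(\vp))$ have the same infinite clusters.
\end{lemma}

\begin{proof}
Every point of $C_j$ is at distance more than $R$ from every point outside $Q_j$. If $Q_j$ is sealed, then $\vp\cap C_j$ is therefore a union of finite clusters of $G_r(\vp)$. So $\tau$ only removes entire finite clusters.
\end{proof}

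\subsection{Outline of the proof of Theorem~\ref{uniqThm}}

In set operations, we identify a tuple $\bz=(z_1,\ldots,z_n)\in(\R^d)^n$ with the set of its entries. The following statement replaces insertion tolerance. It is the main step of the paper.

\begin{proposition}
\label{insProp}
Let $R>0$ and $n\ge1$. Let $A,F\subset\mc N$ be measurable, and let $U\subset(\R^d)^n$ be a Borel set of positive Lebesgue measure. Suppose that $\vp\cup\bz\in F$ whenever $\tau(\vp)\in A$, $\bz\in U$ and $\bz\cap\vp=\es$. If $\P(\tau(X)\in A)>0$, then $\P(X\in F)>0$.
\end{proposition}

\begin{remark}
The statement is false without the mask. For the Ginibre ensemble, let $U$ be a disk, let $A$ be the almost sure event that the number of points in $U$ is the one determined by the points outside $U$, and let $F=\mc N\setminus A$.
\end{remark}

For a cube $B=[-s,s]^d$, let $F_B$ be the set of configurations $\psi$ with the following property: there is a set $S\subset\psi\cap B$ such that $G_r(S)$ is connected and at least three distinct infinite clusters of $G_r(\psi\setminus S)$ are adjacent to $S$ in $G_r(\psi)$. The next statement is the counting part of~\cite{BK}. We include its proof at the end of this section.

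\begin{proposition}
\label{countProp}
For every $r>0$ and every cube $B$, we have $\P(X\in F_B)=0$.
\end{proposition}

We will always insert points in the same way. Given $B$ and $r$, subdivide $B$ into congruent cubes $B^{(1)},\ldots,B^{(n)}$ of diameter at most $r/2$, and let $U(B,r)\subset(\R^d)^n$ be the product of their interiors. If $\bz\in U(B,r)$, then $G_r(\bz)$ is connected and every point of $B$ is within distance $r$ of $\bz$.

\begin{proof}[Proof of Theorem~\ref{uniqThm}]
Take $R=r$. By ergodicity, the number of infinite clusters of $G_r(X)$ is almost surely equal to a constant $N\in\{0,1,\ldots,\infty\}$.

Suppose that $2\le N<\infty$. Let $A$ be the set of configurations that have exactly $N$ infinite clusters, all of which meet $B$. By Lemma~\ref{maskLem}, we have $\tau(\vp)\in A$ if and only if $\vp\in A$. Hence $\P(\tau(X)\in A)>0$ if $B$ is large. Let $\vp\in A$ and $\bz\in U(B,r)$. Since $G_r(\vp\cup\bz)$ is locally finite, each of its infinite clusters contains an infinite cluster of $G_r(\vp)$. The latter are all joined through $\bz$, so that $G_r(\vp\cup\bz)$ has exactly one infinite cluster. By Proposition~\ref{insProp}, the same is true of $G_r(X)$ with positive probability. This contradicts $N\ge2$.

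Suppose that $N=\infty$. Now let $A$ be the set of configurations with at least three infinite clusters that meet $B$. As before, $\tau(\vp)\in A$ if and only if $\vp\in A$, and $\P(\tau(X)\in A)>0$ if $B$ is large. If $\vp\in A$ and $\bz\in U(B,r)$ is disjoint from $\vp$, then the choice $S=\bz$ shows that $\vp\cup\bz\in F_B$. Proposition~\ref{insProp} gives $\P(X\in F_B)>0$, which contradicts Proposition~\ref{countProp}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{countProp}]
Put $W_k=[-k,k]^d$ and $Y=X\cap(W_{k+r}\setminus W_k)$. Let $m$ be the number of $y\in3s\Z^d$ with $y+B\subset W_k$ and $X-y\in F_B$. The definition of $F_B$ provides corresponding sets $S_1,\ldots,S_m\subset X\cap W_k$, which are connected and pairwise disjoint. Let $H$ be the finite graph obtained from $G_r(X\cap W_{k+r})$ by contracting each $S_i$ to a vertex $s_i$.

Fix $i$. In each of the three infinite clusters of $G_r(X\setminus S_i)$ adjacent to $S_i$, follow a path from a neighbor of $S_i$ up to its first vertex outside $W_k$. This gives three vertices of $Y$ in the component of $s_i$ in $H$. Every other set $S_j$ lies in a single cluster of $G_r(X\setminus S_i)$. Hence any path in $H$ between two of these three vertices passes through $s_i$.

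Choose a spanning tree in each component of $H$, and repeatedly delete the leaves that are not in $Y$. The paths between vertices of $Y$ survive, so that every $s_i$ has degree at least $3$ in the resulting forest. A finite forest has at least as many leaves as vertices of degree at least $3$. Therefore $m\le\#Y$. Taking expectations gives $c\,k^d\,\P(X\in F_B)\le\rho\,|W_{k+r}\setminus W_k|$ for some $c>0$ and all large $k$. The right-hand side is of order $k^{d-1}$, which proves the claim.
\end{proof}

\section{Proof of Proposition~\ref{insProp}}
\label{insSec}

We first introduce some notation and explain how the proposition follows from the lemmas of this section.

Choose a Hilbert space $\mc H$ and vectors $v_x\in\mc H$, $x\in\R^d$, with dense linear span, such that $K(x,y)=\langle v_x,v_y\rangle$. Inner products are linear in the second argument. The map $x\mapsto v_x$ is continuous. If $u\in L^2(\R^d)$ has compact support, then $\|\int u(x)v_x\,\d x\|^2=\langle u,Ku\rangle\le\|u\|^2$. By duality,
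\begin{equation}
\label{besselEq}
\int_{\R^d}|\langle v_x,h\rangle|^2\,\d x\le\|h\|^2,\qquad h\in\mc H.
\end{equation}
For $T\in\mc N$, let $\Pi_T$ be the orthogonal projection onto $\{v_y:\,y\in T\}^\perp$, and put
$$
K_T(x,y)=\langle\Pi_Tv_x,\Pi_Tv_y\rangle,\qquad D_T(\bz)=\det\big(K_T(z_i,z_j)\big)_{i,j\le n}.
$$
For all $a_1,\ldots,a_n\in\C$,
\begin{equation}
\label{varEq}
\sum_{i,j}\bar a_ia_jK_T(z_i,z_j)=\inf_b\Big\|\sum_ja_jv_{z_j}+\sum_{y\in T}b_yv_y\Big\|^2,
\end{equation}
where $b$ runs over the finitely supported families of complex numbers. The squared norm is a quadratic form with matrix $K$. So, in the positive semidefinite order, $K_T$ is decreasing in $T$ and increasing in $K$. In particular, $K_T$ is a kernel. Since the determinant is monotone on positive semidefinite matrices, $D_T(\bz)$ is also decreasing in $T$ and increasing in $K$. Moreover, \eqref{varEq} shows that $D_T(\bz)$ is jointly measurable in $(T,\bz)$. For $\bt\in(\R^d)^m$, the usual factorization of Gram determinants reads
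\begin{equation}
\label{gramEq}
\rho_{m+n}(\bt,\bz)=\rho_m(\bt)D_{\bt}(\bz)=\rho_n(\bz)D_{\bz}(\bt).
\end{equation}

We use two standard facts, which hold for every kernel, stationary or not.
\begin{enumerate}
\item[{\bf (F1)}] Let $\P_{\bz}$ and $\E_{\bz}$ refer to the determinantal process with kernel $K_{\bz}$. This is the reduced Palm distribution at $\bz$~\cite{ST}. That is, for measurable $g\ge0$,
$$
\E\sum_{\bz}g(\bz,X\setminus\bz)=\int_{(\R^d)^n}\rho_n(\bz)\,\E_{\bz}\,g(\bz,X)\,\d\bz,
$$
where the sum is over the $n$-tuples of distinct points of $X$.
\item[{\bf (F2)}] If $\Lambda$ is a bounded Borel set, then the operator $\one_\Lambda K\one_\Lambda$ is of trace class. If $\kappa_1\ge\kappa_2\ge\cdots$ are its eigenvalues, then
$$
\E\,\zeta^{\#(X\cap\Lambda)}=\prod_i(1-\kappa_i+\kappa_i\zeta),\qquad\zeta\in\C;
$$
see~\cite{Sos}. In particular, $\P(X\cap\Lambda=\es)=\prod_i(1-\kappa_i)$.
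\end{enumerate}
By the min-max principle, the eigenvalues in {\bf (F2)} are increasing in the kernel. Since $K_{\bt\cup\bz}\le K_{\bt}$, it follows that
\begin{equation}
\label{voidEq}
\P_{\bt\cup\bz}(X\cap\Lambda=\es)\ge\P_{\bt}(X\cap\Lambda=\es).
\end{equation}
This includes the empty tuple $\bt$, for which $\P_{\bt}=\P$ and $\rho_0=1$.

The proof has two ingredients. Lemma~\ref{globalLem} bounds Palm probabilities of the masked configuration from below, with $D_{\tau(X)}(\bz)$ as a weight. Lemma~\ref{posLem} says that, almost surely, this weight is positive for almost every $\bz$. Together with {\bf (F1)}, they give
\begin{align*}
\E\sum_{\bz}\one_U(\bz)\,\one_A\big(\tau(X\setminus\bz)\big)
&=\int_U\rho_n(\bz)\,\P_{\bz}(\tau(X)\in A)\,\d\bz\\
&\ge\E\Big[\one_A(\tau(X))\int_UD_{\tau(X)}(\bz)\,\d\bz\Big]>0.
\end{align*}
Hence, with positive probability, $X$ is a disjoint union $\vp\cup\bz$ with $\tau(\vp)\in A$ and $\bz\in U$. In this case $X\in F$, which proves Proposition~\ref{insProp}. It remains to establish the two lemmas.

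\subsection{A lower bound for Palm probabilities}

We begin with a deterministic window of observation. The entries of $\bz$ may lie inside or outside the window.

\begin{lemma}
\label{localLem}
Let $\Lambda$ be a bounded Borel set and let $g:\mc N\to[0,\infty)$ be measurable. Then, for every $\bz\in(\R^d)^n$,
$$
\rho_n(\bz)\,\E_{\bz}\,g(X\cap\Lambda)\ge\E\big[g(X\cap\Lambda)\,D_{X\cap\Lambda}(\bz)\big].
$$
\end{lemma}

\begin{proof}
A tuple $\bt$ of distinct points of $X\cap\Lambda$ lists all of $X\cap\Lambda$ if and only if $(X\setminus\bt)\cap\Lambda=\es$. Hence {\bf (F1)} gives, for every measurable $g'\ge0$,
\begin{equation}
\label{janEq}
\E\,g'(X\cap\Lambda)=\sum_{m\ge0}\frac1{m!}\int_{\Lambda^m}g'(\bt)\,\rho_m(\bt)\,\P_{\bt}(X\cap\Lambda=\es)\,\d\bt.
\end{equation}
We apply the same formula to the kernel $K_{\bz}$. Its correlation functions are $D_{\bz}(\bt)$, and $(K_{\bz})_{\bt}=K_{\bt\cup\bz}$. Using~\eqref{gramEq} and~\eqref{voidEq}, we obtain
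\begin{align*}
\rho_n(\bz)\,\E_{\bz}\,g(X\cap\Lambda)
&=\sum_{m\ge0}\frac1{m!}\int_{\Lambda^m}g(\bt)\,\rho_n(\bz)D_{\bz}(\bt)\,\P_{\bt\cup\bz}(X\cap\Lambda=\es)\,\d\bt\\
&\ge\sum_{m\ge0}\frac1{m!}\int_{\Lambda^m}g(\bt)\,D_{\bt}(\bz)\rho_m(\bt)\,\P_{\bt}(X\cap\Lambda=\es)\,\d\bt.
\end{align*}
The claim follows from~\eqref{janEq} with $g'(\bt)=g(\bt)D_{\bt}(\bz)$.
\end{proof}

The mask leaves a random window visible. However, this window is determined by what is seen through it, and so the bound carries over.

\begin{lemma}
\label{globalLem}
For every measurable $A\subset\mc N$ and every $\bz\in(\R^d)^n$,
$$
\rho_n(\bz)\,\P_{\bz}(\tau(X)\in A)\ge\E\big[\one_A(\tau(X))\,D_{\tau(X)}(\bz)\big].
$$
\end{lemma}

\begin{proof}
Assume first that $A$ depends only on the points in $\Delta_k$. For $J\subset\{-k,\ldots,k\}^d$, let $E_J$ be the set of configurations whose sealed cells in $\Delta_k$ are exactly the $Q_j$ with $j\in J$, and put
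$$
\Lambda_J=\Delta_k\setminus\bigcup_{j\in J}C_j.
$$
The sets $E_J$ partition $\mc N$. Since $\Lambda_J$ contains all the moats in $\Delta_k$, we have $\vp\in E_J$ if and only if $\vp\cap\Lambda_J\in E_J$. In that case, $\tau(\vp)\cap\Delta_k=\vp\cap\Lambda_J$. Therefore
$$
\one_A(\tau(\vp))=\sum_J\one_{A\cap E_J}(\vp\cap\Lambda_J),\qquad\vp\in\mc N.
$$
We apply Lemma~\ref{localLem} to each term and get
\begin{align*}
\rho_n(\bz)\,\P_{\bz}(\tau(X)\in A)
&\ge\sum_J\E\big[\one_{A\cap E_J}(X\cap\Lambda_J)\,D_{X\cap\Lambda_J}(\bz)\big]\\
&=\E\big[\one_A(\tau(X))\,D_{\tau(X)\cap\Delta_k}(\bz)\big].
\end{align*}
Since $D_T(\bz)$ is decreasing in $T$, the claim holds for such $A$.

As $k$ varies, these sets $A$ form an algebra that generates the $\sigma$-field of $\mc N$. Both sides of the claimed inequality are finite measures in $A$, because $D_T(\bz)\le\rho_n(\bz)$. The monotone class theorem completes the proof.
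\end{proof}

\subsection{The intensity of the masked configuration}

We show next that the mask removes a positive fraction of the points. First, we need that moats can be empty. The following argument is of the type used by Amrein and Berthier~\cite{AB}.

\begin{lemma}
\label{holeLem}
For every bounded Borel set $\Lambda$, we have $\P(X\cap\Lambda=\es)>0$.
\end{lemma}

\begin{proof}
Let $V(x,s)$ be the space of functions $u\in L^2(\R^d)$ that vanish outside $B_s(x)$ and satisfy $Ku=u$. Since $I-K\ge0$, the equation $Ku=u$ is equivalent to $\langle u,Ku\rangle=\|u\|^2$. Hence $V(x,s)$ is the eigenspace of $\one_{B_s(x)}K\one_{B_s(x)}$ for the eigenvalue $1$. By {\bf (F2)}, its dimension is finite and equals the order of vanishing of $\E\,\zeta^{\#(X\cap B_s(x))}$ at $\zeta=0$. By stationarity, this dimension $e(s)$ does not depend on $x$.

If the claim fails, then $e(s)\ge1$ for all large $s$. The function $e$ is non-decreasing and integer-valued, so there are $s,\delta>0$ with $e(s)=e(s+\delta)\ge1$. If $|x-y|\le\delta$, then $V(x,s)$ and $V(y,s)$ are subspaces of $V(x,s+\delta)$ of full dimension, and so they are equal. Consequently, $V(x,s)$ is the same non-zero space for all $x\in\R^d$. This is impossible for two disjoint balls.
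\end{proof}

\begin{lemma}
\label{intLem}
The intensity $\lambda=|Q_o|^{-1}\,\E\,\#(\tau(X)\cap Q_o)$ of the masked configuration satisfies $\lambda<\rho$.
\end{lemma}

\begin{proof}
By {\bf (F1)} with $n=1$ and by~\eqref{voidEq},
\begin{align*}
(\rho-\lambda)|Q_o|&=\E\big[\#(X\cap C_o)\,\one\{X\cap M_o=\es\}\big]\\
&=\rho\int_{C_o}\P_z(X\cap M_o=\es)\,\d z\ge\rho\,|C_o|\,\P(X\cap M_o=\es).
\end{align*}
This is positive by Lemma~\ref{holeLem}.
\end{proof}

\subsection{Functions that vanish on the masked configuration}

By {\bf (A)} and Lemma~\ref{intLem}, we can fix a stationary real-analytic kernel $L$ such that $K-L$ is positive semidefinite and
$$
\rho'=L(o,o)>\lambda.
$$
Write $L(x,y)=\langle w_x,w_y\rangle$, where the vectors $w_x$ have dense linear span in a Hilbert space $\mc H'$. We define $L_T$ from $L$ as $K_T$ was defined from $K$. Applying~\eqref{besselEq} to $L$ and summing over an orthonormal basis, we see that every orthogonal projection $P$ in $\mc H'$ satisfies
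\begin{equation}
\label{traceEq}
\int_{\R^d}\|Pw_x\|^2\,\d x\le\operatorname{rank}P.
\end{equation}

\begin{lemma}
\label{dimLem}
Almost surely, the space $\{w_y:\,y\in\tau(X)\}^\perp\subset\mc H'$ is infinite-dimensional.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}
\label{covEq}
L_{T+y}(x+y,x+y)=L_T(x,x),\qquad T\in\mc N,\quad x,y\in\R^d.
\end{equation}
If $T$ is finite, choose a maximal subset $S\subset T$ on which the determinant of $L$ is non-zero. The vectors indexed by $S$ and by $T$ have the same span. Thus $L_T(x,x)$ is the ratio of the determinants of $L$ on the tuples $(S,x)$ and $S$. All these determinants are invariant under translations, because $L$ is stationary. This proves~\eqref{covEq} for finite $T$. The general case follows, since $L_{T\cap B_s(x)}(x,x)$ decreases to $L_T(x,x)$ as $s\to\infty$.

Now let $T=\tau(X)$. For $s>0$, put
$$
p_s(x)=\rho'-L_{T\cap B_s(x)}(x,x).
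$$
This is the squared norm of the projection of $w_x$ onto the span of $\{w_y:\,y\in T\cap B_s(x)\}$. Choose an integer $l\ge s/(3R)$, so that $B_s(x)\subset\Delta_{k+l}$ for all $x\in\Delta_k$. Let $P$ be the projection onto the span of $\{w_y:\,y\in T\cap\Delta_{k+l}\}$. By~\eqref{traceEq},
$$
\int_{\Delta_k}p_s(x)\,\d x\le\int_{\R^d}\|Pw_x\|^2\,\d x\le\#(T\cap\Delta_{k+l}).
$$
The law of $T$ is invariant under $3R\Z^d$. Taking expectations and using~\eqref{covEq}, we find
$$
(2k+1)^d\,\E\int_{Q_o}p_s(x)\,\d x\le(2k+2l+1)^d\,\lambda\,|Q_o|.
$$
We let first $k\to\infty$ and then $s\to\infty$. By monotone convergence,
$$
\E\int_{Q_o}L_T(x,x)\,\d x\ge(\rho'-\lambda)|Q_o|>0.
$$
By~\eqref{covEq} and the ergodicity of $X$, the non-negative variables $\int_{Q_j}L_T(x,x)\,\d x$, $j\in\Z^d$, form a stationary ergodic field. Their mean is positive, so that $\int_{\R^d}L_T(x,x)\,\d x=\infty$ almost surely. It remains to apply~\eqref{traceEq} to the projection onto $\{w_y:\,y\in T\}^\perp$.
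\end{proof}

The last step is the only one that uses analyticity.

\begin{lemma}
\label{posLem}
Almost surely, $D_{\tau(X)}(\bz)>0$ for Lebesgue-almost every $\bz\in(\R^d)^n$.
\end{lemma}

\begin{proof}
For every $h\in\mc H'$, the function $x\mapsto\langle w_x,h\rangle$ is real-analytic. Indeed, since $L$ is smooth, the map $x\mapsto w_x$ is smooth, and $\|\partial^\alpha w_x\|^2=\partial_x^\alpha\partial_y^\alpha L(x,y)|_{y=x}$ for every multi-index $\alpha$. Since $L$ is real-analytic, on each compact set this is at most $c^{2|\alpha|+2}(\alpha!)^2$ for some constant $c$. Therefore $|\partial^\alpha\langle w_x,h\rangle|\le c^{|\alpha|+1}\alpha!\,\|h\|$ on that set, which implies analyticity.

Fix a realization $T$ of $\tau(X)$ for which the conclusion of Lemma~\ref{dimLem} holds. Choose orthonormal vectors $h_1,\ldots,h_n$ in $\{w_y:\,y\in T\}^\perp$, and put $u_k(x)=\langle w_x,h_k\rangle$. In the positive semidefinite order of kernels,
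$$
K_T(x,y)\ \ge\ L_T(x,y)\ \ge\ \sum_{k=1}^nu_k(x)\overline{u_k(y)}.
$$
The first inequality follows from~\eqref{varEq}. The second holds because the span of $h_1,\ldots,h_n$ is contained in $\{w_y:\,y\in T\}^\perp$. Taking determinants, we get
$$
D_T(\bz)\ge\big|\det\big(u_k(z_i)\big)_{i,k\le n}\big|^2.
$$
The functions $u_1,\ldots,u_n$ are linearly independent, since the vectors $w_x$ have dense span. Hence the determinant on the right is not identically zero. It is a real-analytic function on $(\R^d)^n$, and so its zero set has Lebesgue measure zero.
\end{proof}

\section{Proof of Theorem~\ref{simThm}}
\label{simSec}

At an exceptional radius, there must be an infinite cluster that falls apart at every smaller radius. We use Proposition~\ref{insProp} to attach it to the infinite cluster of a fixed smaller radius. It then has finitely many points of contact with that cluster, and stationarity forbids this.

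Call an infinite configuration $\mc C$ \emph{$r$-fragile} if $G_r(\mc C)$ is connected and $G_{r'}(\mc C)$ has no infinite cluster for any $r'<r$. If $x$ belongs to an $r$-fragile cluster of $G_r(\vp)$, then
\begin{equation}
\label{levelEq}
r=\inf\{r'>0:\,x\in I_{r'}(\vp)\}.
\end{equation}
So both $r$ and the cluster are measurable functions of $x$ and $\vp$. In particular, the events defined below are measurable.\\

\textbf{STEP 1:} We reduce the first assertion to a statement about fragile clusters. For rational numbers $r_c<q<R$ and a cube $B=[-s,s]^d$ with integer $s$, let $A=A(q,R,B)$ be the set of configurations $\vp$ with the following property: for some $r\in(q,R]$, the graph $G_r(\vp)$ has an $r$-fragile cluster $\mc C$, and both $\mc C$ and $I_q(\vp)$ meet $B$. We claim that it suffices to prove $\P(X\in A)=0$ for all such $q$, $R$ and $B$.

By ergodicity and Theorem~\ref{uniqThm}, the following holds almost surely. The graph $G_q(X)$ has no infinite cluster for any $q<r_c$, at most one for $q=r_c$, and exactly one for every rational $q>r_c$. Consider such a realization, and suppose that $G_r(X)$ has two infinite clusters. Then $r>r_c$, and we choose rational numbers $r_c<q<r<R$. Since $I_q(X)$ lies in a single cluster of $G_r(X)$, some infinite cluster $\mc C$ of $G_r(X)$ is disjoint from it.

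This cluster is $r$-fragile. Otherwise, $G_{q'}(\mc C)$ would have an infinite cluster for some rational $q'\in(q,r)$. Then $G_{q'}(X)$ would have one infinite cluster inside $\mc C$ and another one containing $I_q(X)$, which is excluded. Hence $X\in A(q,R,B)$ for large $B$, and the claim follows.\\

\textbf{STEP 2:} We identify an event of probability zero. Fix $q$, and let $\psi\in\mc N$. If $\mc C'$ is an $r$-fragile cluster of $G_r(\psi\setminus I_q(\psi))$, then its \emph{contact set} consists of the points of $\mc C'$ within distance $r$ of $I_q(\psi)$. We call $\mc C'$ \emph{pendant} if its contact set is finite and non-empty. Let $F$ be the set of configurations that have a pendant cluster for some $r$. We show that $\P(X\in F)=0$.

By~\eqref{levelEq}, applied to $X\setminus I_q(X)$, each point of $X$ lies in a pendant cluster for at most one value of $r$. Let every point of a pendant cluster send unit mass to the lexicographically smallest point of its contact set. For $i,j\in\Z^d$, let $m(i,j)$ be the expected mass sent from $i+[0,1)^d$ to $j+[0,1)^d$. By stationarity, $m(i,o)=m(o,-i)$, and so
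$$
\sum_im(i,o)=\sum_jm(o,j)\le\rho.
$$
Thus, almost surely, every point receives finite mass. Since pendant clusters are infinite, this gives $\P(X\in F)=0$.\\

\textbf{STEP 3:} We show that $\P(X\in A)=0$, using the mask with parameter $R$. The event $A$ refers only to infinite clusters at radii at most $R$. By Lemma~\ref{maskLem}, we have $\tau(\vp)\in A$ if and only if $\vp\in A$. In view of Proposition~\ref{insProp} and Step 2, it is enough to check that $\psi=\vp\cup\bz$ belongs to $F$ whenever $\vp\in A$ and $\bz\in U(B,q)$.

Let $r$ and $\mc C$ be as in the definition of $A$. Since $\mc C$ is an $r$-fragile cluster and $q<r$, it is disjoint from $I_q(\vp)$. Hence no point of $\mc C$ is within distance $r$ of $I_q(\vp)$.

In $G_q(\psi)$, the points of $\bz$ join all points of $\vp\cap B$ to $I_q(\vp)$. So $I_q(\psi)$ contains $\bz$ and the non-empty set $\mc C\cap B$. The set $I_q(\psi)\setminus I_q(\vp)$ is finite, because it is contained in the union of $\bz$ and finitely many finite clusters of $G_q(\vp)$. Consequently, $\mc C\cap I_q(\psi)$ is finite and non-empty.

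Removing this finite set from the infinite, connected and locally finite graph $G_r(\mc C)$ leaves an infinite component $\mc C'$. It is $r$-fragile, because it is contained in $\mc C$. It is a cluster of $G_r(\psi\setminus I_q(\psi))$, because $\psi\setminus I_q(\psi)\subset\vp$ and $\mc C$ is a cluster of $G_r(\vp)$. Its contact set is non-empty, because $G_r(\mc C)$ is connected. Finally, its contact set is finite, because it lies within distance $r$ of $I_q(\psi)\setminus I_q(\vp)$. Thus $\mc C'$ is pendant and $\psi\in F$. This proves the first assertion of the theorem.\\

\textbf{STEP 4:} We turn to the continuity of $\theta$. By local finiteness, a finite cluster of $G_r(X)$ is also a cluster of $G_{r'}(X)$ if $r'>r$ is close enough to $r$. Hence $I_r(X)=\bigcap_{r'>r}I_{r'}(X)$, and $\theta$ is right-continuous by dominated convergence.

Since $\theta$ vanishes below $r_c$, it remains to prove left-continuity at a fixed $r>r_c$. Choose $q\in(r_c,r)$. Almost surely, $I_q(X)$ is non-empty, $I_r(X)$ is a single cluster by Theorem~\ref{uniqThm}, and no two points of $X$ are at distance exactly $r$. Every point of $I_r(X)$ is then joined to $I_q(X)$ by a finite path whose edges are all shorter than $r$. Therefore $I_r(X)=\bigcup_{r'<r}I_{r'}(X)$ almost surely, and monotone convergence finishes the proof.\qed

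\end{document}
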